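\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\gquot}{/\!\!/}
\newcommand{\MG}{\overline{M}_4^{GIT}}
\newcommand{\BB}{(\calB_9/\Gamma)^*}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}

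\begin{document}
\title[GIT and ball quotient models in genus $4$]{A short proof of the comparison between the GIT and ball quotient models for genus four curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casalaina-Martin, Jensen and Laza proved that the GIT moduli space of canonical genus four curves is Looijenga's modification of Kondo's ball quotient, and they resolved the birational map between the two compactifications. We give a short proof of their theorem that requires no classification of semistable curves. A residue form identifies invariants with meromorphic automorphic forms. Finite generation of the invariants and a theorem of Zariski then produce the contraction of the hyperelliptic divisor, and a volume estimate shows that its image is the double twisted cubic.
\end{abstract}

\maketitle

\section*{Introduction}
The moduli space of non-hyperelliptic genus four curves can be compactified by Kondo's ball quotient $\BB$ \cite{k2}, and also by the GIT quotient $\MG$ for canonical curves. The main theorem of Casalaina-Martin, Jensen and Laza \cite[Thm.~6.2]{cmjl} states that $\MG$ is Looijenga's modification of $\BB$ along the hyperelliptic arrangement. It also describes the passage from one space to the other: a small blow-up replaces one cusp by a rational curve, after which the hyperelliptic divisor is contracted to the point representing the double twisted cubic. In this paper we give a simpler proof of all of these assertions (Theorem \ref{mainthm}).

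The original proof follows the pattern established for plane quartics \cite{l2,artebani} and cubic threefolds \cite{act,ls}. The stable curves are determined from Allcock's classification of semistable cubic threefolds \cite{allcock}. The period map is extended to all of them and its image is computed. The polarizations are matched using a Borcherds form, the cusps are found using the Niemeier lattices, and Looijenga's comparison and contraction theorems \cite{l1} are then applied. More recent work relates Kondo's space to moduli of stable pairs \cite{adh}, of Calabi--Yau pairs \cite{adlw}, and of K-polystable pairs \cite{adllz}. We are not aware of an earlier proof of the comparison theorem that avoids the stability analysis.

Our argument uses none of these steps. It starts from Kondo's theorem, which describes the period map in codimension one. That is enough to identify the ring of invariants with the ring of automorphic forms having poles on the hyperelliptic divisor $D$. On the toroidal compactification, this is the section ring of $L+D$, where $L$ is the automorphic line bundle. The divisor $L+D$ is nef and big because the hyperelliptic hyperplanes are disjoint, and its section ring is finitely generated because it is a ring of invariants. By Zariski's theorem it is semiample, and the diagram of \cite{cmjl} can be read off from the curves on which it has degree zero. The only non-nodal curve that we need to examine is the double twisted cubic.

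Several ingredients come from earlier work. The use of a residue form to turn automorphic forms into invariants follows Looijenga's treatment of plane quartics \cite{l2}, which is the closest precedent. The bundle $L+D$ and its triviality along the hyperplanes are from \cite{l1}. Section \ref{sectgit} is a condensed version of the identifications in \cite[\S2]{cmjl}, reproved here. The gluing in Lemma \ref{lemcusp} is the method of \cite{scattone} and \cite[\S5]{cmjl}, applied in rank $16$ rather than $24$. That the volume of a holomorphic form detects bad degenerations is a well known principle (compare \cite{ls2}). What we add is the order of the argument, in which the rings come first and Zariski's theorem supplies the geometry, and the use of a volume estimate to locate the contracted divisor.

\subsection*{Outline}
In section \ref{sectgit} we write $\MG$ as the $\Proj$ of a ring of invariants of a quadric and a cubic. In section \ref{sectball} we state Kondo's theorem and study the hyperelliptic divisor. The two sides are compared in section \ref{sectcompare}. No result of \cite{cmjl} is used in the proofs.

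\subsection*{Notation and conventions}
The ground field is $\bC$. Root lattices are negative definite, and determinants of lattices are taken in absolute value; for standard facts on lattices see \cite{conway,nikulin}. We put $\zeta=e^{2\pi i/3}$, $\theta=\sqrt{-3}$ and $\calE=\bZ[\zeta]$. The space $\MG$ is normal by definition, and accordingly $\Chow_{4,1}$ denotes the normalization of the component of the Chow variety of $\bP^3$ containing the canonical genus four curves. We will use the following two general results.
\begin{itemize}
\item[(K)] If the stabilizer of a vector in a representation of $\SL(n)$ acts irreducibly on $\bC^n$, then the orbit of the vector is closed (Kempf \cite[Cor.~3.5, Cor.~5.1]{kempf}).
\item[(Z)] A nef and big line bundle on a normal projective variety is semiample if its section ring is finitely generated (Zariski, Wilson; see \cite[Thm.~2.3.15]{pag}).
\end{itemize}

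\section{GIT for canonical genus $4$ curves}\label{sectgit}
Let $V_d$ be the space of forms of degree $d$ in $x_1,\dots,x_4$, and let $V=V_2\times V_3$. A pair $(q,f)\in V$ defines subschemes $Q=\{q=0\}$ and $C=\{q=f=0\}$ of $\bP^3$. Let $R_k$ be the space of polynomials on $V$ of bidegree $(3k,2k)$ that are invariant under $\SL(4)$ and under the substitutions $f\mapsto f+\ell q$, $\ell\in V_1$. Set $R=\bigoplus_{k\ge0}R_k$. In this section we check that $\Proj R$ agrees with both descriptions of the GIT model.

\subsection{The description via cubic $3$-folds}
Let $\Delta\subset\bP^{34}$ be the hypersurface of singular cubic threefolds. In \cite[\S2.2]{cmjl}, the space $\MG$ is defined as the normalization of $\Delta\gquot\SL(5)$.

\begin{proposition}\label{propcubic}
The ring $R$ is finitely generated, and $\MG\cong\Proj R$.
\end{proposition}

\begin{proof}
The cubics with a marked singular point form a homogeneous projective bundle over $\bP^4$, which is proper and birational over the normalization $\Delta^\nu$. Its fiber over $p=(1:0:0:0:0)$ consists of the cubics $x_0q+f$. Hence $H^0(\Delta^\nu,\calO(n))^{\SL(5)}$ is the space of degree $n$ polynomials on $V$ that are invariant under the stabilizer of $p$. This stabilizer is generated by $\SL(4)$, the substitutions $x_0\mapsto x_0+\ell$, and the torus $\operatorname{diag}(t^{-4},t,t,t,t)$. The torus acts by $(q,f)\mapsto(t^{-2}q,t^3f)$. So the space in question is $R_k$ if $n=5k$, and is zero if $5\nmid n$. Thus $R$ is finitely generated and $\Proj R=\Delta^\nu\gquot\SL(5)$.

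This variety is normal and finite over $\Delta\gquot\SL(5)$, and the finite map is birational as soon as $\Delta$ contains a stable point. The Segre cubic is such a point by (K), since its automorphism group is the finite group $\mathfrak S_6$, and $\mathfrak A_6\subset\SL(5)$ acts irreducibly on $\bC^5$.
\end{proof}

\subsection{The description via the Chow variety}
Let $P$ be the projective bundle over $\bP V_2$ with fiber $\bP(V_3/qV_1)$ over $[q]$. The open set $P^\circ$ on which $q$ and $f$ are coprime has complement of codimension at least two, and the cycle map $\varphi:P^\circ\to\Chow_{4,1}$ is birational. The Chow form of $C$ is the resultant of the restrictions of $q$ and $f$ to a variable line, so it has bidegree $(3,2)$ in $(q,f)$. Therefore
$$R_k=H^0(P^\circ,\varphi^*\calO(k))^{\SL(4)}.$$

We will need one particular pair, namely
\begin{equation}\label{ribbon}
q_0=x_2x_4-x_3^2,\qquad f_0=x_1^2x_4-2x_1x_2x_3+x_2^3 .
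\end{equation}
On the chart $x_4=1$ of the cone $q_0=0$ we have $f_0=(x_1-x_3^3)^2$, so the associated cycle is a twisted cubic with multiplicity two. Its Chow form is fixed by a copy of $\SL(2)$ acting irreducibly on $\bC^4$, and is therefore semistable by (K) (see also \cite{kim}).

\begin{proposition}\label{propchow}
The map $\varphi$ induces an isomorphism $\Proj R\cong\Chow_{4,1}\gquot\SL(4)$.
\end{proposition}

\begin{proof}
Let $((q,f),Z)$ be a point in the closure of the graph of $\varphi$ with $(q,f)\notin P^\circ$. We claim that the cycle $Z$ is unstable. In suitable coordinates $q=x_1\ell$ and $f=x_1g$, where $\ell\nmid g$. Away from the plane $x_1=0$, the equations $q=f=0$ define the conic $\ell=g=0$. This has the expected dimension, so it agrees there with $Z$. Hence the plane contains a subcycle of $Z$ of degree at least $4$.

Give $x_1,\dots,x_4$ the weights $3,-1,-1,-1$. The Pl\"ucker coordinates $p_{12},p_{13},p_{14}$ then have weight $2$, and the others have weight $-2$. The Chow form of a curve in the plane $x_1=0$ involves only $p_{12},p_{13},p_{14}$. So all the weights in the Chow form of $Z$ are at least $4\cdot2-2\cdot2>0$, which proves the claim.

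It follows that $\varphi$ is proper and birational over the non-empty normal variety $\Chow_{4,1}^{ss}$. This gives inclusions
$$H^0(\Chow_{4,1},\calO(k))^{\SL(4)}\subseteq R_k\subseteq H^0(\Chow_{4,1}^{ss},\calO(k))^{\SL(4)}.$$
For $k$ sufficiently divisible, both outer terms are the space of sections of $\calO(k)$ on the quotient.
\end{proof}

We write $o\in\MG$ for the point defined by the double twisted cubic \eqref{ribbon}. An invariant $F\in R_k$ vanishes at $o$ if and only if $F(q_0,f_0)=0$.

\section{The ball quotient and its hyperelliptic divisor}\label{sectball}
After recalling Kondo's results, we determine how the hyperelliptic hyperplanes meet each other and the cusps. We then translate this into a statement about a divisor on the toroidal compactification.

\subsection{Kondo's period map}\label{sectkondo}
To $(q,f)\in V$ we attach a triple cover of $Q$ together with a $2$-form:
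$$S=\{q=w^3-f=0\}\subset\bP^4,\qquad \omega(q,f)=\Res\frac{\Omega}{q\cdot(w^3-f)},$$
where $\Omega$ is the standard generator of $H^0(\bP^4,K_{\bP^4}(5))$. If $C$ is a smooth curve, or has a single node and lies on a smooth quadric, then $S$ is a $K3$ surface with at worst rational double points, and $\omega(q,f)$ generates its canonical sheaf.

We recall the setting of \cite{k2}. For smooth $C$, consider the second cohomology of the minimal resolution of $S$. The orthogonal complement of the classes fixed by the covering group is isometric to
$$T=U\oplus U(3)\oplus E_8^{\oplus2},$$
an even lattice of signature $(2,18)$ and determinant $9$. The covering transformation acts on $T$ as an isometry $\rho$ of order three with no non-zero fixed vector. Letting $\zeta$ act as $\rho$ makes $T$ a free $\calE$-module and $W=T\otimes\bR$ a complex vector space. Let $h$ be the Hermitian form on $W$, linear in the first variable, with $x\cdot y=2\re h(x,y)$. It has signature $(1,9)$, and its values on $T$ lie in the trace dual $\theta^{-1}\calE$ of $\calE$. Projection identifies $W$ with the $\zeta$-eigenspace of $\rho$ in $T\otimes\bC$, on which $h(z,z)=z\cdot\bar z$. We put
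$$W_+=\{z\in W\mid h(z,z)>0\},\qquad \calB_9=\bP W_+,\qquad \Gamma=\{\gamma\in O(T)\mid\gamma\rho=\rho\gamma\}.$$

A \emph{root} is a vector $r\in T$ with $h(r,r)=-1$; thus $\calE r\cong A_2$. The lattice $r^\perp\subset T$ has determinant $3$ or $27$, and both cases occur. The root is called \emph{hyperelliptic} in the first case and \emph{nodal} in the second. Equivalently,
$$r\text{ is hyperelliptic}\iff T=\calE r\oplus r^\perp\iff h(T,r)\subseteq\calE.$$
The hyperplanes orthogonal to the two kinds of roots form locally finite arrangements $\calH_h$ and $\calH_n$ in $\calB_9$.

The cohomology class of $\omega(q,f)$ defines a point $\wp(q,f)\in W_+/\Gamma$, whose image $\Phi(q,f)\in\calB_9/\Gamma$ is Kondo's period point. Since rational double points can be resolved simultaneously after a finite base change, $\wp$ is holomorphic and extends holomorphically over the one-nodal curves above. The map $\Phi$ is algebraic by Borel's theorem.

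\begin{theorem}[{Kondo \cite[Thm.~1, Thm.~2]{k2}}]\label{thmkondo}
The map $\Phi$ induces an isomorphism from the moduli space of smooth non-hyperelliptic genus four curves onto $(\calB_9\setminus(\calH_n\cup\calH_h))/\Gamma$. It maps the general one-nodal curves onto a dense subset of $\calH_n/\Gamma$.
\end{theorem}

The pairs $(q,f)$ that do not define a smooth curve form an irreducible hypersurface in $V$, whose general point gives a one-nodal curve on a smooth quadric. So there is an open set $V^\circ\subset V$, containing all smooth curves, on which $\wp$ is defined and for which the following holds:
\begin{itemize}
\item[$(*)$] $V\setminus V^\circ$ has codimension at least two. The set $\Phi(V^\circ)$ misses $\calH_h/\Gamma$, and contains a dense subset of each prime divisor of $(\calB_9\setminus\calH_h)/\Gamma$.
\end{itemize}

\subsection{The arithmetic of the hyperelliptic roots}
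The first lemma says that the hyperplanes of $\calH_h$ are disjoint in the ball, and parallel at its boundary.

\begin{lemma}\label{lemdisjoint}
Let $r,r'$ be hyperelliptic roots orthogonal to a vector $z\in W\setminus\{0\}$ with $h(z,z)\ge0$. After multiplying $r'$ by a unit, we have $r'=r$ if $h(z,z)>0$, and $r'-r\in\bC z$ if $h(z,z)=0$.
\end{lemma}

\begin{proof}
The space $z^\perp$ is negative semidefinite, so $h(r,r')\in\calE$ has absolute value at most $1$. If it were zero, we would have $T=\calE r\oplus\calE r'\oplus T'$ with $T'$ even and unimodular of signature $(2,14)$. This is impossible because $8\nmid12$. So it is a unit, and we may assume $h(r,r')=-1$. Then $r'-r$ is an isotropic vector of $z^\perp$, and the lemma follows.
\end{proof}

The cusps of $\BB$ are the $\Gamma$-orbits of primitive isotropic submodules $I=\calE e$ of $T$. As in \cite{cmjl}, a cusp is labeled by the root sublattice of $I^\perp/I$.

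\begin{lemma}\label{lemcusp}
The divisor $\calH_h/\Gamma$ is irreducible, and its closure in $\BB$ contains exactly one cusp $c$. This is the unique cusp with label $E_6\oplus A_2\oplus E_8$.
\end{lemma}

\begin{proof}
Let $K\subseteq T$ be a non-degenerate submodule containing $I=\calE e$. Put $K_0=(I^\perp\cap K)/I$, and let $n$ be the index of $h(K,e)$ in $\theta^{-1}\calE\cong\Hom_\bZ(I,\bZ)$. A Gram matrix adapted to $I\subset I^\perp\cap K\subset K$ shows that $\det K=n^2\det K_0$. If $n=1$, there is an $e_1\in K$ with $h(e_1,e)=\theta^{-1}$. Since $h(e_1,e_1)\in\bZ=2\re(\theta^{-1}\calE)$, we can make $e_1$ isotropic by adding a multiple of $e$. The submodule $\Pi=\calE e+\calE e_1$ then has a fixed Gram matrix and is unimodular over $\bZ$, so $K\cong\Pi\oplus K_0$.

Now let $r$ be a hyperelliptic root and take $K=r^\perp$. Being indefinite of rank $18$, this lattice has isotropic vectors; let $I\subset K$ be any primitive isotropic submodule. As $\det K=3$, we have $n=1$, and so
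\begin{equation}\label{split}
T\cong\Pi\oplus\calE r\oplus K_0,
\end{equation}
where $K_0$ is even and negative definite, of rank $14$ and determinant $3$. By Milgram's formula, $K_0$ and $A_2$ have opposite discriminant forms. Hence $\calE r\oplus K_0$ has an even unimodular overlattice of rank $16$, which is $E_8^{\oplus2}$ or $D_{16}^+$ by Witt's theorem. The isometry $\rho$ acts trivially on both discriminant groups $\bZ/3$, so it preserves this overlattice. An isometry of $D_{16}^+$ is a signed permutation of $16$ coordinates, and if it has order three it fixes one of them. So the overlattice is $E_8^{\oplus2}$, and $K_0\cong E_6\oplus E_8$.

Each of $O(E_6)$ and $O(E_8)$ has a single conjugacy class of elements of order three with no non-zero fixed vector (the classes $3A_2$ and $4A_2$ of \cite{carter}). Thus $K_0$ is unique as a Hermitian $\calE$-module, and by \eqref{split} the group $\Gamma$ is transitive on the pairs $(r,I)$. This proves the first assertion and gives the label of $c$.

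Conversely, let $I$ have label $E_6\oplus A_2\oplus E_8$. A proper even overlattice of this root lattice would be $E_8^{\oplus2}$ or $D_{16}^+$, and these have more roots. So $I^\perp/I\cong E_6\oplus A_2\oplus E_8$, which has determinant $9$. Taking $K=T$, we get $n=1$ and $T\cong\Pi\oplus I^\perp/I$. The summand $A_2$ is preserved by $\rho$, and provides a hyperelliptic root orthogonal to $I$.
\end{proof}

\subsection{The toroidal compactification}\label{secttor}
We use the following standard facts (see \cite{amrt}, \cite{mok}, \cite[\S4]{l1}). Fix a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index. The toroidal compactification $Y$ of $\calB_9/\Gamma'$ is a smooth projective variety with an action of $\Gamma/\Gamma'$. Its boundary is a disjoint union of abelian varieties with anti-ample normal bundles, and the natural morphism $\beta:Y\to\BB$ sends each of them to a cusp.

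Let $A$ be the boundary component given by $I=\calE e$. Choose an isotropic $e'\in W$ with $h(e',e)=1$, and represent the points of $\calB_9$ by the vectors
\begin{equation}\label{siegel}
z=e'+v+\tau e,\qquad v\in\{e,e'\}^\perp\cong\bC^8,\qquad h(z,z)=2\re\tau+h(v,v)>0.
\end{equation}
The stabilizer of $I$ in $\Gamma'$ acts on $v$ through a lattice of translations $\Lambda$, and $A=\bC^8/\Lambda$. For a suitable $a>0$, the functions $v$ and $\xi=\exp(-a\tau)$ are local coordinates on $Y$ along $A=\{\xi=0\}$.

Let $L$ be the line bundle on $Y$ whose local sections are the functions on $W_+$ homogeneous of degree $-1$, with generator $1/h(z,e)$ along $A$. A multiple of $L$ is the pull-back by $\beta$ of an ample line bundle. An \emph{automorphic form of weight $m$} is a $\Gamma$-invariant holomorphic function on $W_+$ that is homogeneous of degree $-m$. By Koecher's principle, these forms make up $H^0(Y,mL)^\Gamma$.

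Let $D\subset Y$ be the closure of $\calH_h/\Gamma'$, and set
$$N=L+D.$$

\begin{proposition}\label{propN}
With the notation above:
\begin{itemize}
\item[i)] A boundary component $A$ that does not lie over $c$ is disjoint from $D$.
\item[ii)] If $A$ lies over $c$, there is a surjection $u:A\to J$ onto an elliptic curve, with connected fibers, such that $D|_A$ is the pull-back of a non-zero effective divisor on $J$. Some element of $\Gamma$ preserves $A$ and induces $-1$ on $J$.
\item[iii)] $D$ is smooth, $6N|_D$ is trivial, and $N$ is nef and big.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $z$ is as in \eqref{siegel} and is orthogonal to a root $r$. Since $\{z,r\}^\perp$ is negative definite, decomposing $e$ orthogonally gives
$$0=h(e,e)\le\frac{1}{h(z,z)}-|h(e,r)|^2.$$
If $h(e,r)\ne0$, then $|h(e,r)|^2\ge1/3$, and so $h(z,z)\le3$. Thus near $A$ we need only consider the roots orthogonal to $e$. In particular, i) follows from Lemma \ref{lemcusp}.

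For ii), fix a hyperelliptic root $r$ orthogonal to $e$, and put $u=h(z,r)$. This is a non-constant affine function of $v$. By Lemma \ref{lemdisjoint}, each hyperplane of $\calH_h$ through $e$ has an equation $u=b$ with $b\in\calE$. The translations in $\Lambda$ permute these hyperplanes, so they act on $u$ through a subgroup $\Lambda'\subseteq\calE$, which spans $\bC$ over $\bR$. We take $J=\bC/\Lambda'$. The fibers of $u:A\to J$ are connected because $\Lambda\to\Lambda'$ is onto. The isometry that is $-1$ on $\calE r$ and $1$ on $r^\perp$ lies in $\Gamma$, fixes $e$, and sends $u$ to $-u$.

This description shows that $D$ is smooth along the boundary, and it is smooth elsewhere by Lemma \ref{lemdisjoint}. Along the branch of $D$ defined by a root $r$, including its boundary points, $N$ is generated by $1/h(z,r)$. A hyperplane determines its root up to a sixth root of unity, so the sixth powers of these generators glue to a trivialization of $6N|_D$. Hence $N$ has degree zero on the curves in $D$. On any other curve, both $L$ and $D$ have non-negative degree. Finally, $N$ is big because $L$ is.
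\end{proof}

\section{The comparison of the two models}\label{sectcompare}
We now identify three graded rings: the meromorphic automorphic forms, the sections of the multiples of $N$, and the invariants. Together with one estimate, this gives the main theorem.

\subsection{Looijenga's modification}
Let $\calA_m$ be the space of $\Gamma$-invariant meromorphic functions on $W_+$ that are homogeneous of degree $-m$ and holomorphic away from $\calH_h$. Looijenga's modification is
$$\overline{\calB_9/\Gamma}_{\calH_h}=\Proj\bigoplus_{m\ge0}\calA_m$$
(see \cite[\S5]{l1}, \cite[\S3]{l2}). The definition in \cite{l2} also asks that the poles have order at most $m$. The next lemma shows that this is automatic.

\begin{lemma}\label{lempoles}
We have $\calA_m=H^0(Y,mN)^\Gamma$ for all $m\ge0$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear, so let $0\ne s\in\calA_m$. Choose a non-zero automorphic form vanishing on $\beta(D)$. The product of $s$ with a high power of it is an automorphic form, so $s$ is a rational section of $mN$. Write its divisor as $G+\sum a_ZZ$, where $Z$ runs over the components of $D$ and of the boundary, and $G$ is effective and contains none of them.

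Each $Z$ contains a complete curve $\gamma\not\subset G$ that misses the other components and satisfies $N\cdot\gamma=0$ and $Z\cdot\gamma<0$. Indeed, if $Z\subseteq D$, take a curve lying over a general one-dimensional linear section of $\beta(Z)$. Such a section misses the cusps, and $Z\cdot\gamma=-L\cdot\gamma<0$ by Proposition \ref{propN}\,iii). If $Z$ is a boundary component, take a curve through a general point, choosing it in a fiber of $u$ when $Z$ lies over $c$. In either case
$$0=mN\cdot\gamma=G\cdot\gamma+a_Z\,Z\cdot\gamma,$$
which forces $a_Z\ge0$.
\end{proof}

\subsection{Invariants as automorphic forms}
The polarizations are matched by the homogeneity of the residue form.

\begin{proposition}\label{proprings}
For $k$ sufficiently divisible, $s\mapsto s\circ\wp$ is an isomorphism $\calA_{3k}\to R_k$.
\end{proposition}

\begin{proof}
Neither $\SL(4)$ nor a substitution $f\mapsto f+\ell q$ changes the isomorphism class of $S$ with its covering transformation and its form $\omega$. For $a,b\in\bC^*$, the change of variable $w\mapsto bw$ gives
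$$\wp(aq,b^3f)=a^{-1}b^{-2}\,\wp(q,f).$$
So for $s\in\calA_{3k}$, the function $s\circ\wp$ has the required invariance and is homogeneous of bidegree $(3k,2k)$. By $(*)$ it is holomorphic on $V^\circ$, and it extends to $V$ by Hartogs' theorem. A homogeneous entire function is a polynomial, so $s\circ\wp\in R_k$. The map is injective because $\Phi$ is dominant.

Now let $F\in R_k$, and choose a non-zero automorphic form $s_0$ of weight $3k$. The rational function $F/(s_0\circ\wp)$ depends only on the isomorphism class of $C$. By Theorem \ref{thmkondo}, it equals $\psi\circ\Phi$ for a rational function $\psi$ on $\calB_9/\Gamma$. Then $s=\psi s_0$ satisfies $s\circ\wp=F$. Suppose that $s$ had a polar component outside $\calH_h$. By $(*)$, some $(q,f)\in V^\circ$ would map to a general point of that component, where $|s|$ tends to infinity. Then $F$ would be unbounded near $(q,f)$, which is absurd. Hence $s\in\calA_{3k}$.
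\end{proof}

\begin{lemma}\label{lemribbon}
If $s$ is a holomorphic automorphic form of weight $3k>0$, then the invariant $F=s\circ\wp$ vanishes at $o$.
\end{lemma}

\begin{proof}
Choose a cubic $g$ that cuts a smooth curve on the cone $q_0=0$. Then so does $f_t=f_0+tg$ for small $t\ne0$. The chart $x_4=1$ of the cone has coordinates $x=x_3$ and $y=x_1-x_3^3$, in which the $K3$ surface and its form are
$$w^3=y^2+tg,\qquad \omega_t=\pm\frac{dx\wedge dy}{3w^2}.$$
The region $|x|\le1$, $|y|^2\le|t|$ has volume $\pi^2|t|$, and $|w|^3=O(|t|)$ over it. So for some constant $\kappa>0$,
$$h(\omega_t,\omega_t)=\int\omega_t\wedge\bar\omega_t\ \ge\ \kappa\,|t|\cdot|t|^{-4/3}=\kappa\,|t|^{-1/3}.$$

On the other hand, $|s(z)|^2h(z,z)^{3k}$ is a continuous function on $\calB_9/\Gamma'$, and by \eqref{siegel} it is $O(|\log|\xi||^{3k})$ near the boundary of $Y$. The arc $t\mapsto\Phi(q_0,f_t)$ is algebraic, so after extracting a root of $t$ it lifts to a holomorphic map from a disc to $Y$. Therefore
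$$|F(q_0,f_t)|^2\,h(\omega_t,\omega_t)^{3k}=O(|\log|t||^{3k}).$$
The two estimates give $|F(q_0,f_t)|^2=O(|t|^k|\log|t||^{3k})$, and so $F(q_0,f_0)=0$.
\end{proof}

\subsection{The main result}
We can now prove the theorem of Casalaina-Martin, Jensen and Laza.

\begin{theorem}\label{mainthm}
The period map induces an isomorphism
$$\MG\cong\overline{\calB_9/\Gamma}_{\calH_h}.$$
Moreover, if $\widehat M_4$ is the normalization of the graph of the period map, then in the diagram
$$
\xymatrix{
&\widehat M_4\ar[ld]\ar[rd]&\\
\MG\ar@{-->}[rr]&&\BB
}
$$
\begin{itemize}
\item[i)] the right arrow is a small blow-up: it is an isomorphism away from the cusp $c=c_{E_6\oplus A_2\oplus E_8}$, and its fiber over $c$ is an irreducible rational curve;
\item[ii)] the left arrow contracts the strict transform of $\calH_h/\Gamma$ to the point $o$ of the double twisted cubic, and is an isomorphism elsewhere.
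\end{itemize}
\end{theorem}

\begin{proof}
The isomorphism follows from Propositions \ref{propcubic} and \ref{proprings}.

Let $X=Y/\Gamma$, a normal projective variety. The morphism $\beta$ descends to $X$, and $L$ and $N$ descend as $\bQ$-line bundles. The image $H\subset X$ of $D$ is irreducible by Lemma \ref{lemcusp}. Fix $k$ sufficiently divisible. By Lemma \ref{lempoles} and Proposition \ref{proprings}, the section ring of $3kN$ on $X$ is $\bigoplus_nR_{nk}$, which is finitely generated. Since $N$ is nef and big, (Z) shows that it is semiample. It therefore defines a birational morphism
$$\alpha:X\to\Proj R=\MG,$$
which is inverse to the period map by the construction in Proposition \ref{proprings}. The pair $(\alpha,\beta)$ induces a birational morphism $X\to\widehat M_4$. This contracts exactly the curves on which both $N$ and $L$ have degree zero.

We prove i). The map $\beta:X\to\BB$ is an isomorphism over $\calB_9/\Gamma$. Its fiber over a cusp is the image of one boundary component $A\subset Y$, on which $L$ is trivial and $N$ restricts to $D|_A$. If the cusp is not $c$, then $A$ maps to a point of $\widehat M_4$ by Proposition \ref{propN}\,i). So $\widehat M_4\to\BB$ is an isomorphism away from $c$, by Zariski's main theorem. If the cusp is $c$, then Proposition \ref{propN}\,ii) shows that $A\to\widehat M_4$ is non-constant and factors through $u:A\to J$. Since $Y\to\widehat M_4$ is $\Gamma$-invariant, it factors further through $J/\{\pm1\}\cong\bP^1$. Its image is thus an irreducible rational curve.

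We prove ii). By Proposition \ref{propN}\,iii), $\alpha(H)$ is a single point. Given $p\in X\setminus H$, choose a section $s$ of $3kL$ that does not vanish at $p$. As $p\notin H$, it does not vanish at $p$ as a section of $3kN$ either. In other words, the invariant $s\circ\wp$ does not vanish at $\alpha(p)$, and Lemma \ref{lemribbon} gives $\alpha(p)\ne o$. Since $\alpha$ is surjective, we conclude that $\alpha^{-1}(o)=H$.

Every other fiber of $\alpha$ is connected and disjoint from $H$. On its curves, $L$ has the same degree as $N$, namely zero, so the fiber maps to a point of $\widehat M_4$. By Zariski's main theorem again, $\widehat M_4\to\MG$ is an isomorphism away from $o$.
\end{proof}

\begin{remark}
Both $L$ and $N$ descend to $\widehat M_4$, where $L+N$ is ample. The strict transform of $\calH_h/\Gamma$ is a positive multiple of $N-L$, so it is $\bQ$-Cartier and ample over $\BB$. Thus $\widehat M_4$ is the small modification with which Looijenga's construction begins, as it is in \cite{cmjl}.
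\end{remark}

\begin{thebibliography}{ADLLZ26}

\bibitem[ACT11]{act}
D.~Allcock, J.~A. Carlson, and D.~Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~985.

\bibitem[ADH24]{adh}
V.~Alexeev, A.~Deopurkar, and C.~Han, \emph{Compactifications of moduli spaces of K3 surfaces with a higher-order nonsymplectic automorphism}, arXiv:2412.11256.

\bibitem[ADLLZ26]{adllz}
K.~Ascher, K.~DeVleming, H.~Luo, Y.~Liu, and J.~Zhao, \emph{Birational geometry of K-moduli spaces of genus four curves}, arXiv:2611.10415.

\bibitem[ADLW25]{adlw}
K.~Ascher, K.~DeVleming, Y.~Liu, and X.~Wang, \emph{Hassett--Keel program in genus four}, arXiv:2504.20312.

\bibitem[All03]{allcock}
D.~Allcock, \emph{The moduli space of cubic threefolds}, J. Algebraic Geom. \textbf{12} (2003), 201--223.

\bibitem[AMRT10]{amrt}
A.~Ash, D.~Mumford, M.~Rapoport, and Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.

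\bibitem[Art09]{artebani}
M.~Artebani, \emph{A compactification of $\mathcal M_3$ via K3 surfaces}, Nagoya Math. J. \textbf{196} (2009), 1--26.

\bibitem[Car72]{carter}
R.~W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem[CMJL12]{cmjl}
S.~Casalaina-Martin, D.~Jensen, and R.~Laza, \emph{The geometry of the ball quotient model of the moduli space of genus four curves}, Compact moduli spaces and vector bundles, Contemp. Math., vol. 564, Amer. Math. Soc., 2012, pp.~107--136; arXiv:1109.5669.

\bibitem[CS99]{conway}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[Kem78]{kempf}
G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[Kim08]{kim}
H.~Kim, \emph{Chow stability of curves of genus 4 in $\bP^3$}, arXiv:0806.0731.

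\bibitem[Kon02]{k2}
S.~Kond\=o, \emph{The moduli space of curves of genus 4 and Deligne--Mostow's complex reflection groups}, Algebraic geometry 2000, Azumino, Adv. Stud. Pure Math., vol.~36, Math. Soc. Japan, 2002, pp.~383--400.

\bibitem[Laz04]{pag}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry. I}, Springer, 2004.

\bibitem[Loo03]{l1}
E.~Looijenga, \emph{Compactifications defined by arrangements. I. The ball quotient case}, Duke Math. J. \textbf{118} (2003), 151--187.

\bibitem[Loo07]{l2}
E.~Looijenga, \emph{Invariants of quartic plane curves as automorphic forms}, Algebraic geometry, Contemp. Math., vol. 422, Amer. Math. Soc., 2007, pp.~107--120.

\bibitem[LS07]{ls}
E.~Looijenga and R.~Swierstra, \emph{The period map for cubic threefolds}, Compos. Math. \textbf{143} (2007), 1037--1049.

\bibitem[LS08]{ls2}
E.~Looijenga and R.~Swierstra, \emph{On period maps that are open embeddings}, J. Reine Angew. Math. \textbf{617} (2008), 169--192.

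\bibitem[Mok12]{mok}
N.~Mok, \emph{Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume}, Perspectives in analysis, geometry, and topology, Progr. Math., vol. 296, Birkh\"auser, 2012, pp.~331--354.

\bibitem[Nik80]{nikulin}
V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[Sca87]{scattone}
F.~Scattone, \emph{On the compactification of moduli spaces for algebraic K3 surfaces}, Mem. Amer. Math. Soc. \textbf{70} (1987), no.~374.

\end{thebibliography}
\end{document}
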